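\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cH}{{\cal H}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cT}{{\cal T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{Rigorous Size and Roughness Bounds for Self-Avoiding
Fixed-Connectivity Membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We present rigorous results for the impenetrable plaquette model of
self-avoiding membranes, whose exponents have so far been estimated by
simulation. The plaquettes exclude no volume, yet we show that entropy keeps
their density bounded in bulk dimension $d\le4$. The size exponent therefore
obeys $\nu\ge2/d$ at every temperature, for every bending rigidity and every
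positive crossing penalty. The range of $d$ is sharp. An arbitrarily weak
field confining the membrane near a plane gives $\nu=1$ exactly. When
impenetrability is enforced by a steep barrier, whose strength may vanish as
the membrane grows, we also prove roughness. The exponent of the width is at
least $1/2$ whenever the membrane is flat. With no assumption on the phase it
is at least $1/3$ for $d=3$ and $1/8$ for $d=4$. We do not prove flatness in
zero field.
\end{abstract}

\section{Introduction}

The spectrin network of a red blood cell, a polymerized bilayer and a sheet of
graphite oxide can all be described as two-dimensional meshes with permanent
bonds, fluctuating in a $d$-dimensional bulk \cite{review}. Two exponents
summarize the shape of such a {\em fixed-connectivity} membrane of internal
size $L$. Its radius grows as $L^\nu$ and its thickness as $L^\zeta$.

A flexible {\em phantom} membrane, which may pass through itself, collapses to
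a radius of order $\sqrt{\log L}$ \cite{KKN}. Self-avoidance changes this
drastically. Bowick, Cacciuto, Thorleifsson and Travesset \cite{BCTT}
simulated a network of Gaussian springs whose triangles may not intersect, the
{\em impenetrable plaquette} (IP) model. They found a flat and rough surface
for $d=3$ and $d=4$, with $\nu=0.95(5)$ and $\zeta=0.63(4)$ in three
dimensions. These conclusions rest on extrapolation from at most $9025$
vertices. Their extension to all temperatures rests on the expectation that a
colder membrane can only be flatter.

Here we prove a part of this picture for arbitrarily large membranes and at
all temperatures. The first difficulty is that the IP constraint contains no
length. Any allowed configuration can be shrunk into an arbitrarily small
ball, so no packing argument applies. We show that crowding $n$ vertices into
a unit volume nevertheless costs an entropy of at least order $\log n$ per
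vertex, even in four dimensions, where two surfaces generically meet only at
points. The second difficulty is to bend a surface of unknown shape without
creating crossings. We do so by bending the bulk space around it.

Sect.~\ref{earlier} reviews earlier work and Sect.~\ref{model} defines the
model. Sect.~\ref{methods} proves the two estimates on which everything rests.
Sect.~\ref{results} derives the bounds on size (Theorem~\ref{size}) and
roughness (Theorem~\ref{rough}). Sect.~\ref{end} collects the results and
states what remains open.

\section{Self-avoidance: Earlier Studies}\label{earlier}

For networks of balls and springs, Flory theory gives $\nu=4/(d+2)$
\cite{KKN}, and a two-loop expansion gives a similar value for $d=3$
\cite{DW}. Simulations instead find flat membranes for $d\le4$ \cite{Grest}.
The recent simulations of Chen, Gandikota, Kim and Cacciuto \cite{Chen} find
flatness in $d=3$ even for very soft balls and heavily perforated networks.
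For hard balls the bound $\nu\ge2/d$ follows at once from their volume.

Balls also induce a bending rigidity \cite{AN}, which motivated the study of
plaquettes. For these, Baumg\"artner \cite{Baum} reported $\nu\approx0.8$,
while Kroll and Gompper \cite{KG} and then Ref.~\cite{BCTT} found evidence of
flatness. We know of no earlier proof that the IP model has even $\nu>0$ for
$d=3$ or $4$.

The closest rigorous work is that of Mueller and Neuman \cite{MN} on Gaussian
manifolds with repelling vertices. They treat bulk dimensions no larger than
the internal dimension, and obtain $\nu=1$ up to logarithms for a membrane in
the plane. Like them, we compare the weight of an unwanted event with that of
stretched configurations. In their model crowding costs energy by definition,
whereas here its cost must be derived.

Roughness is usually computed from continuum elasticity. Nelson and Peliti
\cite{NP} obtained $\zeta=1/2$ with unrenormalized elastic moduli, a value
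also advocated in Ref.~\cite{LG}. In general the moduli are expected to scale
as $L^{2-4\zeta}$ \cite{AL}, which suggests $\zeta\ge1/2$. Self-consistent
screening gives $\zeta\approx0.59$ \cite{LR}. Our proof starts from a
microscopic self-avoiding surface and assumes neither an elastic description
nor scaling. It uses Pfister's device of pairing a deformation with its
opposite \cite{Pf}.

\section{The Plaquette Model}\label{model}

\subsection{GENERAL CASE}

The lattice is a rhombus or a regular hexagon cut from the unit triangular
lattice. It has $N$ vertices and a free boundary, and we put $L=\sqrt N$.
Vertex $a$ sits at $r_a\in\RR^d$, and $r$ is extended linearly over edges and
plaquettes. With the temperature absorbed into the couplings, the energy is
\begin{equation}\label{IP}
\cH=\frac{\epsilon}{2}\sum_{\langle aa'\rangle}\big(|r_a-r_{a'}|-l\big)^2
+\kappa\sum(1-\cos\vartheta)+bX .
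\end{equation}
The second sum runs over the bending angles $\vartheta$ between adjacent
plaquettes. The number $X$ counts pairs of plaquettes that meet outside a
shared vertex or edge. We allow any $\epsilon>0$, $l\ge0$, $\kappa\ge0$ and
$0<b\le\infty$. Ref.~\cite{BCTT} simulates $\epsilon=1$, $l=\kappa=0$,
$b=\infty$.

Where stated, we add a confining field
\begin{equation}\label{field}
g\sum_a|r_a^\perp-\bar r^\perp|^2,\qquad g>0 .
\end{equation}
Here $\perp$ denotes the last $d-2$ coordinates and a bar denotes the average
over vertices.

The Gibbs measure $\PP$, with averages $\langle\cdot\rangle$, has density
proportional to $e^{-\cH}$. Translations are removed by keeping the first
vertex in $[0,1)^d$.

\subsection{STEEP BARRIER}

For the roughness bound we replace the hard wall by a steep one:
\begin{align}\label{steep}
\cH={}&\frac{\epsilon}{2}\sum_{\langle aa'\rangle}\big(|r_a-r_{a'}|-l\big)^2
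+w\sum_{\langle aa'\rangle}|r_a-r_{a'}|^p\nonumber\\
&+w\sum_{\{\sigma,\tau\}}\int_\sigma\!\int_\tau
\frac{d\xi\,d\xi'}{|r(\xi)-r(\xi')|^{p}} .
\end{align}
The last sum runs over pairs of simplices (vertices, edges or plaquettes) with
no common vertex. Each simplex carries its uniform probability measure. We fix
$p\ge150$ and allow any $w$ with $1/N\le w\le1$.

The map $r$ is injective exactly when all such pairs have disjoint images.
Indeed, if two points have the same image, the positive and negative parts of
the difference of their barycentric coordinates give a pair that meets. The
integral diverges for a pair that meets, since $p>4$. Thus Eq.~(\ref{steep})
is finite on precisely the configurations allowed in the IP model. It reduces
to that model, with $\kappa=0$, as $w\to0$ at fixed $N$.

Throughout, $N$ is large. The letters $c$ and $C$ denote positive constants
that may change from line to line. They may depend on the fixed parameters,
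but not on $N$ or $w$.

\subsection{OBSERVABLES}

The shape tensor is $S=N^{-1}\sum_a(r_a-\bar r)(r_a-\bar r)^T$. Its
eigenvalues are $\lambda_1\ge\dots\ge\lambda_d$, and $R_G^2={\rm Tr}\,S$.
Divide $\RR^d$ into unit lattice cubes and let $n_a$ be the number of vertices
in the cube that contains $r_a$. Stretching and crowding are measured by
\begin{equation}
\cD(r)=\sum_{\langle aa'\rangle}|r_a-r_{a'}|^2,\qquad Y=\sum_a\log n_a .
\end{equation}

In the model (\ref{steep}), give vertex $a$ a weight $m_a$ equal to one plus
the sum of the terms of $\cH$ that involve $a$. Then $\sum_a m_a\le N+6\cH$.
For a function $F$ on the vertices put
\[
\|F\|^2=\frac1N\sum_a|F_a|^2,\qquad
\|F\|_m^2=\frac1N\sum_am_a|F_a|^2\ \ge\ \|F\|^2 .
\]
The weighted shape tensor $S^m$ is defined by
$v\cdot S^mv=\min_{t\in\RR}\|v\cdot r-t\|_m^2$. The {\em thickness} $h$ is the
square root of its smallest eigenvalue. When $\cH\le CN$, every slab
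containing the membrane has width at least $ch$.

We use the standard isoperimetric inequality for these lattices: a set of
$n\le N/2$ vertices is joined to its complement by at least $c\sqrt n$ edges.
Apply it to the level sets of a function $F\ge0$ supported on at most $N/2$
vertices, and then use Cauchy--Schwarz. This gives
\begin{equation}\label{sob}
\sum_aF_a^2\le C\Big(\sum_{\langle aa'\rangle}|F_a-F_{a'}|\Big)^2
\le C\,|{\rm supp}\,F|\;\cD(F).
\end{equation}
Taking the positive and negative parts of each coordinate about its median, we
get
\begin{equation}\label{poinc}
R_G^2\le C\,\cD(r).
\end{equation}

\section{Analytical Methods}\label{methods}

\subsection{THE ENTROPY OF CROWDING}

We begin with independent triangles.

\begin{lemma}\label{tri}
Let $d\le4$, $b_0>0$ and $\gamma=1/272$. Fix three unit cubes in $\RR^d$, not
necessarily distinct. Sample $n$ triangles, each with one uniform vertex in
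each cube, all vertices being independent. If $X_n$ is the number of
intersecting pairs, then
\[
\EE\,e^{-b_0X_n}\le(Cn^{-\gamma})^n ,
\]
where $C$ depends only on $b_0$.
\end{lemma}

\begin{proof}
Adding independent coordinates can only remove intersections, so we take
$d=4$. We may assume that $n$ is large. Put $\eta=n^{-1/68}$.

Regard a triangle as a point $T=(T_0,T_1,T_2)$ of a unit cube in $\RR^{12}$.
Parametrize it by $T(\beta)=T_0+E_T\beta$, where $E_T=(T_1-T_0,\,T_2-T_0)$ and
$\beta$ ranges over the standard triangle, with centre $\beta_0=(1/3,1/3)$.
Call $T$ {\em regular} if the smaller singular value of $E_T$ is at least
$\eta$. Otherwise one column of $E_T$ is within $\sqrt2\,\eta$ of the span of
the other, which has probability at most $C\eta$.

Let $\delta=c_1\eta$, with $c_1$ a small absolute constant. Cut the cube into
at most $C\delta^{-12}$ cells of diameter at most $\delta$. Discard the cells
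that contain no regular triangle. Their total volume is at most $C\eta$. In
each remaining cell fix a regular $T$ with orthonormal normals $v_1,v_2$, and
set
\[
W=(-v_1-v_2,\ v_1,\ v_2)\in\RR^{12},\qquad |W|=2 .
\]

{\em A direction that forces a crossing.} Suppose that $T',T''$ lie in this
cell and that $T''-T'=t(W+\xi)$ with $|\xi|\le\delta$. Then $|t|\le1$. We claim
that $T'$ and $T''$ meet. Since $W(\beta_0)=0$, the equality
$T'(\beta_0+v+tu)=T''(\beta_0+v)$ holds whenever $u,v\in\RR^2$ solve
\begin{equation}\label{lin}
E_{T'}\,u-(E_W+E_\xi)\,v=\xi(\beta_0).
\end{equation}
The ranges of $E_T$ and $E_W$ are orthogonal, and $E_W$ has singular values
$1$ and $3$. All singular values of the $4\times4$ matrix $(E_T,-E_W)$ are
therefore at least $\eta$. The matrix in Eq.~(\ref{lin}) differs from it by
$O(\delta)$. For small $c_1$ there is thus a solution with
$|u|+|v|\le Cc_1$. Both parameter points then lie in the standard triangle,
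which proves the claim.

{\em Tubes and windows.} Cut each remaining cell into tubes parallel to its
vector $W$, using a cubic grid in $W^\perp$ with cubes of diameter
$\delta^2\eta/2$. The total number of tubes is
\[
J\le C\delta^{-12}(\delta\eta)^{-11}\le C\eta^{-34}=C\sqrt n .
\]
The {\em window} of a point is the part of its tube within axial distance
$\delta\eta$ of it. By the claim, a triangle meets every triangle of its tube
that lies outside its window. A collection of windows, at most one per tube,
has total volume at most
$C\delta^{-12}\cdot\delta^{11}\cdot\delta\eta=C\eta$.

In each occupied tube choose as {\em centre} a sampled triangle that meets the
fewest others in that tube. Let $o_j$ be the number of sampled triangles in
tube $j$ outside the window of its centre. Every sampled triangle in that tube
meets at least $o_j$ others, so
\[
X_n\ge\frac12\sum_jo_j^2\ge\frac1{2J}\Big(\sum_jo_j\Big)^2 .
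\]
Since $J\le n/4$, one of three cases occurs.
\begin{itemize}
\item We have $\sum_jo_j\ge n/4$. Then $X_n\ge cn^{3/2}$.
\item At least $n/4$ triangles lie in discarded cells. This has probability at
most $2^n(C\eta)^{n/4}$.
\item At least $n/4$ triangles other than centres lie in the windows of the
centres. There are at most $4^n$ choices for the indices of the centres and of
these triangles. Conditioning on the triangles in the first index set bounds
the probability by $4^n(C\eta)^{n/4}$.
\end{itemize}
As $\eta^{1/4}=n^{-\gamma}$, the lemma follows.
\end{proof}

The use of a few members of a sample to confine the rest is in the spirit of
Kleitman and Winston \cite{KW}.

We now return to the membrane. Let $X_0$ count the intersecting pairs of
plaquettes that have no common vertex. Both of our models, with or without the
field, satisfy
\begin{equation}\label{low}
\cH\ge c\,(\cD+X_0)-CN .
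\end{equation}
In a planar copy of the lattice, simplices with no common vertex are at least
$\sqrt3/2$ apart. Place this copy parallel to the first two axes and move each
vertex by at most $1/4$. No crossing appears, and $\cH\le CN$. The partition
function is therefore at least $e^{-CN}$.

\begin{proposition}\label{crowd}
For $2\le d\le4$ there is $c_2>0$ such that
$\langle e^{c_2Y}\rangle\le e^{CN}$. There is also a constant $A\ge1$ such
that the event
\[
\cT=\{\cH\le AN,\ \cD\le AN,\ Y\le AN\}
\]
has probability at least $1-e^{-N}$.
\end{proposition}

\begin{proof}
Label vertex $a$ by the corner $q_a\in\mathbb Z^d$ of its cube. Then
$\cD(q)\le2\cD(r)+CN$. Under Lebesgue measure, given the labels, the vertices
are independent and uniform in their cubes.

A plaquette shares vertices with at most $12$ others. We can thus colour the
plaquettes with $13$ colours so that those of one colour have no common
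vertices. Fix an order of the vertices in each plaquette. Put two plaquettes
in the same class if they have the same colour and the same ordered triple of
labels. Let $n_T$ be the size of the class of $T$, and put
$Y'=\sum_T\log n_T$.

The classes of one colour are independent, and Lemma~\ref{tri} applies to
each. Using the colour that contributes most to $Y'$, we obtain
\begin{equation}\label{labels}
\int_{\text{labels }q}e^{-cX_0}\,dr\le C^Ne^{-\gamma Y'/13}.
\end{equation}

Next we compare $Y$ with $Y'$. Assign to each vertex $a$ a fixed plaquette
$T(a)$ containing it. The {\em type} of $a$ consists of the colour of $T(a)$,
the position of $a$ in $T(a)$, and the differences $\Delta_1,\Delta_2$ between
the other two labels and $q_a$. Let $n_a'$ be the number of vertices with the
same label and type as $a$. Then $n_a'\le n_{T(a)}$, so
$\sum_a\log n'_a\le3Y'$.

Let $\pi$ be the probability distribution on types proportional to
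$e^{-|\Delta_1|^2-|\Delta_2|^2}$. The Gibbs inequality, applied to the
empirical distribution of types in each cube, gives
\[
\sum_a\log\frac{n_a}{n_a'}\le-\sum_a\log\pi(\text{type of }a)
\le CN+C\cD(q).
\]
Hence $Y\le3Y'+C\cD(q)+CN$. For small $c_2$, Eqs.~(\ref{low}) and
(\ref{labels}) and the bound on the partition function now yield
\[
\langle e^{c_2Y}\rangle\le e^{CN}\sum_qe^{-c\cD(q)}\le e^{CN}.
\]
The last sum is bounded by keeping only the edges of a spanning tree. The same
tree bound and Eq.~(\ref{low}) give $\langle e^{\cH/2}\rangle\le e^{CN}$.
Markov's inequality and Eq.~(\ref{low}) then give the statement about $\cT$.
\end{proof}

\subsection{BENDING THE BULK}

In this subsection $d=3$ or $4$, and the energy is Eq.~(\ref{steep}) with no
field. Call a configuration {\em $(\delta,\ell)$-spread} if there is a set $G$
of at least $\delta N$ vertices such that no ball of radius $\ell$ contains
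more than $|G|/100$ of them. Put $e_N=N^{-7/p}$.

\begin{proposition}\label{bend}
Fix $\delta>0$. For $N^{1/4+9/p}\le\ell\le\sqrt N$ and $t>0$,
\[
\PP\big(\cT,\ (\delta,\ell)\text{-spread},\ h\le t\,\ell N^{-1/4}\big)
\le C(t+e_N),
\]
with $C$ independent of $\ell$ and $t$.
\end{proposition}

The scale has a simple origin. Bending a body of thickness $h_*$ with
wavelength $\ell$ and amplitude $h_*$ produces strains $h_*^2/\ell^2$. The
cost $Nh_*^4/\ell^4$ is of order one for $h_*\sim\ell N^{-1/4}$. A much thinner
configuration should then have many distinguishable bent copies of comparable
weight. The proof constructs these copies.

\begin{proof}
Write points as $(x,y,z)\in\RR\times\RR^{d-2}\times\RR$. Put $k=K_0/\ell$. We
choose the absolute constant $K_0$ so that, for $\vec k$ uniform on the sphere
of radius $k$ in $\RR^{d-1}$,
\begin{equation}\label{bessel}
|\EE\cos(\vec k\cdot v)|\le1/100\qquad\text{whenever }|v|\ge\ell/2 .
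\end{equation}
This is possible because $d-1\ge2$. Define $h_*$ and $\theta_*$ by
\begin{equation}\label{hstar}
k^2h_*^2\sqrt N=c_*,\qquad \theta_*=kh_*=\sqrt{c_*}\,N^{-1/4},
\end{equation}
where $c_*$ is a small absolute constant fixed in Step 4. Then $h_*$ is a
constant multiple of $\ell N^{-1/4}$, and $h_*\ge cN^{9/p}$. It suffices to
bound the probability of
\[
\cE=\cT\cap\{(\delta,\ell)\text{-spread},\ h\le th_*\},\qquad t\le1/4 .
\]

{\em Step 1: edges and gaps.} On $\cT$ every edge has length at most
$s=(AN^2)^{1/p}$. Suppose two simplices with no common vertex are at distance
$R_0\le s$. Shrink each by the factor $R_0/s$ about a closest point. The
resulting pairs of points have measure at least $(R_0/s)^4$ and separation at
most $3R_0$. Hence $w(R_0/s)^4(3R_0)^{-p}\le AN$, which gives
$R_0\ge cN^{-4/p}$. Every distance $R$ occurring in Eq.~(\ref{steep}) therefore
satisfies
\begin{equation}\label{gap}
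s^2/R\le CN^{8/p}=o(h_*).
\end{equation}
We also have $s\le Ce_Nh_*$, and the membrane has diameter at most $Cs\sqrt N$.

{\em Step 2: choice of frame.} Let $\mu$ be the measure proportional to
$e^{-\cH}dr$ on all of $\RR^{dN}$, normalized so that
$\int F\,d\mu=\langle\int F(Mr)\,dM\rangle$. Here $M$ runs over rigid motions,
with Lebesgue measure on translations and Haar probability measure on $O(d)$.
Let $\Lambda_1\ge\dots\ge\Lambda_d=h^2$ be the eigenvalues of $S^m$. Define
\[
V=\prod_{i=1}^d\Big(1+\frac{\Lambda_i}{h_*^2}\Big)^{1/2},\qquad
B_K=\big\{\|z\|_m\le Kh_*,\ |(\bar x,\bar y)|\le Kh_*\big\}.
\]

Fix $r$. Let $\vec n$ be the direction that $M$ sends to the $z$ axis, with
components $n_i$ in the eigenbasis of $S^m$. If $Mr\in B_K$, the translation
lies in a set of volume at most $C_Kh_*^d$, and
$|n_i|\le\eta_i:=\min(1,Kh_*/\sqrt{\Lambda_i})$ for all $i$. The latter event
has probability at most $C\prod_i\eta_i$. To see this, write $\vec n$ as the
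direction of a standard Gaussian vector and condition its length to be at most
one. Consequently
\begin{equation}\label{upper}
\int_{B_K}V\,d\mu\le C_Kh_*^d .
\end{equation}

Conversely, let $r\in\cE$. Consider the directions with
$|n_i|\le\frac14(1+\Lambda_i/h_*^2)^{-1/2}$ for all $i<d$. They have
probability at least $c/V$ and satisfy $\vec n\cdot S^m\vec n\le h_*^2/4$.
Since $\|1\|_m\le C$, a volume at least $ch_*^d$ of translations then puts $Mr$
in $B_1$. Moreover $n_d^2\ge13/16$, so the best-fitting hyperplane is a graph
over $(x,y)$. Thus $Mr$ has the following property.
\begin{itemize}
\item[(i)] There is an affine function $\alpha(x,y)$ with
$|\nabla\alpha|\le1$ and $\|z-\alpha\|\le2th_*$.
\end{itemize}

The orientation of the $x$ axis in $\vec n^\perp$ is still uniform. Take an
independent uniform phase $\varphi$ and put $f(x)=\sin(kx+\varphi)$. In $B_1$
only $O(\sqrt N)$ vertices have $|z|>\ell/4$. The fraction of pairs in $G$
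whose $(x,y)$-distance is below $\ell/2$ is therefore at most $1/100+o(1)$.

Regard $f$ as a centred random element of $L^2(G)$, with the uniform
probability on $G$. Its covariance operator has trace $1/2$. By
Eq.~(\ref{bessel}), its Hilbert--Schmidt norm is at most
$\frac12(10^{-2}+10^{-4}+o(1))^{1/2}\le1/16$. The affine functions of $(x,y)$
form a space of dimension at most four. The squared distance of $f$ from this
space thus has mean at least $1/2-4/16=1/4$. It never exceeds one, so it is at
least $1/8$ with probability at least $1/8$. In that case:
\begin{itemize}
\item[(ii)] $\|f-\alpha'\|\ge\sqrt{\delta/8}$ for every affine function
$\alpha'(x,y)$.
\end{itemize}
Let $\cA$ be the set of configurations in $\cE\cap B_1$ that satisfy (i) and
(ii). By averaging, we can fix $\varphi$ so that
\begin{equation}\label{lower}
\int_\cA V\,d\mu\ge c\,h_*^d\,\PP(\cE).
\end{equation}

{\em Step 3: the deformation.} For $|u|\le h_*$ put
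$\theta(x)=uk\cos(kx+\varphi)$. Define $\Phi_u(x,y,z)=(x',y,z')$ by
\begin{equation}\label{map}
x'+iz'=\int_0^xe^{i\theta(v)}\,dv+iz\,e^{i\theta(x)} .
\end{equation}
Its derivative is a stretch of $x$ by the factor $1-z\theta'(x)$, followed by
a rotation through $\theta(x)$. Configurations in $\cA$ lie in the slab
$|z|\le\sqrt Nh_*$, where $|z\theta'|\le c_*$. On this convex set the
derivative is within $1/2$ of the identity, so $\Phi_u$ is injective there.

We apply $\Phi_u$ to the vertices and interpolate linearly again. The
Jacobians $J_{\pm u}$ on configuration space satisfy
\begin{equation}\label{jac}
J_uJ_{-u}=\prod_a\big(1-z_a^2\theta'(x_a)^2\big)\ge1-k^4h_*^4N=1-c_*^2 .
\end{equation}

{\em Step 4: the energy.} Let $r\in\cA$. Consider a distance $R=|P-Q|$ in
Eq.~(\ref{steep}), with $P$ and $Q$ in the images of simplices $\sigma$ and
$\tau$. For a bond these are its two endpoints. Put
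\[
\rho=h_*+R+\max_{a\in\sigma\cup\tau}|z_a|,\qquad u_0=\frac{c_3}{k^2\rho},
\]
with $c_3$ a small absolute constant. Step 1 gives $\rho\le3\sqrt Nh_*$.
Choosing $c_*\le c_3/6$ ensures that $h_*\le u_0/2$.

Up to a rigid motion, $\Phi_u$ equals the map $\Psi_u$ obtained from
Eq.~(\ref{map}) by replacing $\theta$ with $u\omega$, where
\[
\omega(x)=k\,[\cos(kx+\varphi)-\cos(kx_P+\varphi)] .
\]
On the convex hull of the two simplices we have $|x-x_P|\le\rho$ and
$|z|\le\rho$. There $|\omega|\le k^2\rho$, $|\omega'|\le k^2$ and
$|\omega''|\le k^3$. Write the components of $\Psi_u$ with sines and cosines
and continue them to complex $u$. For $|u|\le u_0$, differentiation in space
gives on this hull
\[
\|D\Psi_u-I\|\le Cc_3,\qquad
\|D^2\Psi_u\|\le C|u|(k^2+\rho k^3)\le Cc_3/h_* ,
\]
with absolute constants $C$. Linear interpolation adds an error of at most
$Cc_3s^2/h_*$, which is $o(R)$ by Eq.~(\ref{gap}).

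The deformed difference vector $\Delta(u)$ is thus within $Cc_3R$ of $P-Q$.
For small $c_3$, the function $R(u)=(\Delta(u)\cdot\Delta(u))^{1/2}$ is
analytic on $|u|\le u_0$, with $R(0)=R$ and
\begin{equation}\label{ratio}
|R(u)/R-1|\le1/2 .
\end{equation}
For $j\in\{1,2,p,-p\}$ and real $|u|\le h_*$, Cauchy's estimates give
\begin{equation}\label{second}
\big|R(u)^j+R(-u)^j-2R^j\big|\le C(u/u_0)^2R^j\le Ck^4h_*^2\,\rho^2R^j .
\end{equation}

Up to a constant, $\cH$ is a sum or integral of such powers. We claim that the
total of $\rho^2R^j$, taken with the absolute values of their coefficients, is
at most $CNh_*^2$. For springs we use $R+R^2\le C(1+(R-l)^2)$. There are three
parts.
\begin{itemize}
\item The part $h_*^2$ of $\rho^2$ contributes at most $C(N+\cH)h_*^2$. The
same holds for the part $R^2$ when $R\le h_*$.
\item The part $\max z_a^2$ contributes at most
$C\sum_am_az_a^2\le CNh_*^2$.
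\item Distances $R>h_*$ occur only in barrier terms. Their part $R^2$
contributes at most $CN^2h_*^{2-p}\le Ch_*^2$.
\end{itemize}
This proves the claim. Eqs.~(\ref{second}) and (\ref{hstar}) now give
$\cH(\Phi_ur)+\cH(\Phi_{-u}r)-2\cH(r)\le C$. With Eq.~(\ref{jac}) and the
arithmetic--geometric mean inequality,
\begin{equation}\label{pair}
J_u\,e^{-\cH(\Phi_ur)}+J_{-u}\,e^{-\cH(\Phi_{-u}r)}\ge c\,e^{-\cH(r)} .
\end{equation}
By Eq.~(\ref{ratio}), each weight $m_a$ changes by at most a bounded factor.

{\em Step 5: the displacement.} The function $\sin\theta-\theta$ is bounded by
$\theta_*^3$ and has zero mean over a period. Its integral over any interval is
therefore $O(\theta_*^2h_*)$. Eq.~(\ref{map}) gives
\[
|z'-z-u(f(x)-\sin\varphi)|\le C\theta_*^2(h_*+|z|),\qquad
|x'-x|\le\theta_*^2|x|+\theta_*|z| .
\]
On $\cA$ we have $|x_a|\le Cs\sqrt N$, so $\theta_*^2|x_a|\le Cs$. Hence
\begin{equation}\label{disp}
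\|x'-x\|_m+\|z'-z-u(f-\sin\varphi)\|_m\le Ce_Nh_* .
\end{equation}
In particular $\|\Phi_ur-r\|_m\le Ch_*$. The old and new weights are
comparable, so $\Phi_u\cA\subset B_K$ for a constant $K$. For the same reason
$S^m(r)\le C\,[S^m(\Phi_ur)+h_*^2I]$, and therefore
\begin{equation}\label{Vcomp}
V(\Phi_ur)\ge c\,V(r).
\end{equation}

{\em Step 6: the copies are disjoint.} Suppose that
$\Phi_ur=\Phi_{\tilde u}\tilde r$ with $r,\tilde r\in\cA$. Then $y=\tilde y$,
and $\|x-\tilde x\|\le Ce_Nh_*$ by Eq.~(\ref{disp}). Equate the $z$
coordinates, and use Eq.~(\ref{disp}) and (i) for both configurations. The
functions $\tilde uf$ and $\tilde\alpha$ are $1$-Lipschitz, so their argument
$\tilde x$ can be replaced by $x$ with error $Ce_Nh_*$. It follows that
$(u-\tilde u)f(x)$ is within $C(t+e_N)h_*$ of an affine function of $(x,y)$.
By (ii),
\[
|u-\tilde u|\le C_1(t+e_N)h_* .
\]
Take the amplitudes $u=\pm2jC_1(t+e_N)h_*$ for $1\le j\le j_*$, where
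$j_*=\lfloor1/(2C_1(t+e_N))\rfloor$. If $j_*=0$ there is nothing to prove.
Otherwise the sets $\Phi_u\cA$ are disjoint subsets of $B_K$. Changing
variables and using Eqs.~(\ref{pair}) and (\ref{Vcomp}), we find
\[
\int_{B_K}V\,d\mu\ge c\,j_*\int_\cA V\,d\mu .
\]
Eqs.~(\ref{upper}) and (\ref{lower}) then give $\PP(\cE)\le C/j_*$.
\end{proof}

\section{Bounds on Observables}\label{results}

\subsection{SIZE}

\begin{theorem}\label{size}
Let $2\le d\le4$. Consider the model (\ref{IP}) with any $\epsilon>0$,
$l\ge0$, $\kappa\ge0$ and $0<b\le\infty$, or the model (\ref{steep}). The field
(\ref{field}) may be present or absent.
\begin{itemize}
\item[(a)] For all $t>0$,
\[
\PP\Big(\prod_{i=1}^d(1+\lambda_i)\le tN^2\Big)\le(Ct)^{cN}.
\]
\item[(b)] With probability at least $1-e^{-N}$,
\[
cL^{2/d}\le R_G\le CL .
\]
\item[(c)] If $d=2$, or if a field of any strength $g>0$ is present, then with
the same probability
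\[
cL^2\le\lambda_2\le\lambda_1\le CL^2 .
\]
\end{itemize}
\end{theorem}

\begin{proof}
Fix a configuration. Pick a uniform vertex and then a uniform point in its
cube. This point has differential entropy $\log N-Y/N$. It lies within
$\sqrt d$ of the vertex, so its covariance is at most $2S+2dI$. The Gaussian
maximizes entropy at given covariance, which gives
\begin{equation}\label{ent}
\prod_i(1+\lambda_i)\ge cN^2e^{-2Y/N}.
\end{equation}
Part (a) follows from Proposition~\ref{crowd} and Markov's inequality. On
$\cT$, Eq.~(\ref{ent}) gives $(1+\lambda_1)^d\ge cN^2$ and Eq.~(\ref{poinc})
gives $R_G^2\le CN$. This is (b).

With the field and $d\ge3$, the restriction of $S$ to the last $d-2$
coordinates has trace at most $A/g$ on $\cT$. The min--max principle gives
$\lambda_3\le A/g$. In both cases of (c) we therefore have
$(1+\lambda_1)(1+\lambda_2)\ge cN^2$ and $\lambda_1\le CN$.
\end{proof}

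The extension in (c) is caused by self-avoidance. The field does not act on
the first two coordinates, so a Gaussian phantom membrane in the same field
still has $R_G^2\sim\log N$.

The condition $d\le4$ cannot be relaxed. For $d\ge5$ any six vertices are
almost surely affinely independent, so $X=0$. As noted in Ref.~\cite{BCTT},
the Gaussian model then has $R_G^2\sim\log N$.

Theorem~\ref{size} also excludes a finite persistence length for the bond
vectors $t_e$. Let $\chi$ be the largest eigenvalue of the matrix
$\langle t_e\cdot t_{e'}\rangle$. Let $\psi_j$ be the nonconstant orthonormal
eigenfunctions of the graph Laplacian, with eigenvalues $E_j$. Testing the
matrix on the unit vector $\nabla\psi_j/\sqrt{E_j}$ gives
$E_j\langle|\sum_a\psi_j(a)r_a|^2\rangle\le\chi$. Hence
$\langle R_G^2\rangle\le\chi N^{-1}\sum_jE_j^{-1}\le C\chi\log N$, where the
last step is the standard Gaussian estimate \cite{KKN}. It follows that
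\begin{equation}\label{corr}
\max_e\sum_{e'}|\langle t_e\cdot t_{e'}\rangle|\ \ge\ \chi\ \ge\
\frac{cN^{2/d}}{\log N}.
\end{equation}

\subsection{ROUGHNESS}

\begin{theorem}\label{rough}
Consider the model (\ref{steep}) in $d=3$ or $4$, with no field. The following
hold for all $t>0$.
\begin{itemize}
\item[(a)] With no assumption on the phase,
\[
\PP\big(h\le tL^{(5-d)/(2d)}\big)\le C(t+N^{-7/p}).
\]
\item[(b)] For each $c_0>0$ there is a constant $C$ such that
\[
\PP\big(\lambda_1\ge c_0L^2,\ h\le tL^{1/2}\big)\le C(t+N^{-7/p}).
\]
\end{itemize}
Both bounds also hold with $h$ replaced by the width of the thinnest slab that
contains the membrane.
\end{theorem}

\begin{proof}
We may assume $t\le1$ and work on $\cT$. There the width is at least $ch$, so
it is enough to treat $h$.

(a) Put $h_0=N^{(5-d)/(4d)}$ and suppose that $h\le h_0$. At least $3N/4$
vertices lie within $2h_0$ of the best-fitting hyperplane. Since $Y\le AN$, at
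least $3N/4$ vertices have $n_a\le e^{4A}$. Let $G$ be the set of vertices with
both properties, so that $|G|\ge N/2$. A ball of radius $\ell\ge1$ contains at
most $Ch_0\ell^{d-1}$ of them. The configuration is therefore
$(1/2,\ell)$-spread for
\[
\ell=c\,(N/h_0)^{1/(d-1)}=c\,h_0N^{1/4}.
\]
This $\ell$ lies in the range of Proposition~\ref{bend}, because
$h_0\ge N^{1/16}$ and $9/p<1/16$. That proposition gives (a).

(b) Let $F$ be the coordinate along the top eigenvector of $S$, shifted to
have median zero. Put $U=\frac12\sqrt{c_0N}$. Then $\|F\|\ge2U$, so
$\|(|F|-U)_+\|\ge U$. After a change of sign if necessary,
$\sum_a(F_a-U)_+^2\ge NU^2/2$. By Eq.~(\ref{sob}) and $\cD\le AN$, at least
$cN$ vertices have $F>U$. At least $N/2$ have $F\le0$. By isoperimetry, every
level in $(0,U)$ is crossed by at least $c\sqrt N$ edges.

Let $I\subset(0,U)$ be an interval of length $U/400$. Integrating over its
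levels shows that the increments $|F_a-F_{a'}|$ of the edges whose range meets
$I$ sum to at least $cN$. By Cauchy--Schwarz and $\cD\le AN$, there are at
least $cN$ such edges. Hence at least $cN$ vertices have $F$ within
$s=(AN^2)^{1/p}=o(U)$ of $I$.

Take $100$ such intervals separated by gaps $U/400$. Form $G$ by choosing the
same number $\lceil cN\rceil$ of vertices for each interval. A ball of radius
$\ell=\min(U/1000,\sqrt N)$ meets at most one of these groups. The
configuration is thus $(\delta,\ell)$-spread, with $\delta$ independent of
$N$. Proposition~\ref{bend} gives (b).
\end{proof}

Since $h$ refers to the thinnest direction, part (b) applies in $d=4$ to both
directions normal to a flat membrane.

\section{Summary and Conclusions}\label{end}

\subsection{SUMMARY}

The table expresses our results as bounds on exponents. The theorems
themselves do not assume that the exponents exist.

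\begin{center}
\begin{tabular}{|l|c|c|}\hline
 & $d=3$ & $d=4$\\\hline
size, zero field & $2/3\le\nu\le1$ & $1/2\le\nu\le1$\\\hline
size, any confining field & $\nu=1$ & $\nu=1$\\\hline
width, any phase & $\zeta\ge1/3$ & $\zeta\ge1/8$\\\hline
width, flat phase & $\zeta\ge1/2$ & $\zeta\ge1/2$\\\hline
\end{tabular}
\end{center}

The size bounds hold for the exact model simulated in Ref.~\cite{BCTT}. They
also hold at every temperature and bending rigidity, and for every finite
crossing penalty, a case left untreated there. For Gaussian springs they prove
that the radius grows as a power of $L$ when $d\le4$, in contrast with the
logarithmic growth for $d\ge5$. By Eq.~(\ref{corr}), bond correlations are
never summable when $d\le4$. The width bounds hold in zero field for the steep
barrier (\ref{steep}).

\subsection{CONCLUSIONS}

Our results fall short of the full numerical picture in three respects. First,
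we have not proved $\nu=1$ in zero field for $d=3$ or $4$. The constant in
Theorem~\ref{size}(c) depends on $g$, and a crumpled phase with the Flory
exponent is not excluded. Second, Theorem~\ref{rough} concerns the width and
the energy-weighted shape tensor, and it needs the steep barrier and tether.
Extending our argument to the ordinary eigenvalue $\lambda_d$, or to the hard
wall, would require local control of large energies and very small gaps.
Third, inequalities cannot show that self-avoiding and phantom flat membranes
share a universality class.

The bounds do constrain every candidate phase. Impenetrability alone produces
an effective excluded volume in three and four dimensions, so the Hausdorff
dimension $2/\nu$ never exceeds $d$. For the steep barrier, no choice of
temperature gives a flat phase whose width grows more slowly than the
Nelson--Peliti law $L^{1/2}$.

\begin{thebibliography}{99}
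\bibitem{review} M.~J. Bowick and A. Travesset, Phys. Rep. {\bf 344}, 255
(2001).
\bibitem{KKN} Y. Kantor, M. Kardar and D.~R. Nelson, Phys. Rev. Lett.
{\bf 57}, 791 (1986); Phys. Rev. A {\bf 35}, 3056 (1987).
\bibitem{BCTT} M.~J. Bowick, A. Cacciuto, G. Thorleifsson and A. Travesset,
Eur. Phys. J. E {\bf 5}, 149 (2001), arXiv:cond-mat/0006383.
\bibitem{DW} F. David and K.~J. Wiese, Phys. Rev. Lett. {\bf 76}, 4564 (1996).
\bibitem{Grest} G.~S. Grest, J. Phys. I France {\bf 1}, 1695 (1991).
\bibitem{Chen} A.~D. Chen, M.~C. Gandikota, M.~J. Kim and A. Cacciuto,
{\em Self-avoiding tethered surfaces are always flat}, arXiv:2602.21714.
\bibitem{AN} F.~F. Abraham and D.~R. Nelson, J. Physique {\bf 51}, 2653
(1990).
\bibitem{Baum} A. Baumg\"artner, J. Phys. I France {\bf 1}, 1549 (1991).
\bibitem{KG} D.~M. Kroll and G. Gompper, J. Phys. I France {\bf 3}, 1131
(1993).
\bibitem{MN} C. Mueller and E. Neuman, {\em The effective radius of self
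repelling elastic manifolds}, arXiv:2112.13007; {\em Self-repelling elastic
manifolds with low dimensional range}, arXiv:2203.00065.
\bibitem{NP} D.~R. Nelson and L. Peliti, J. Physique {\bf 48}, 1085 (1987).
\bibitem{LG} R. Lipowsky and M. Girardet, Phys. Rev. Lett. {\bf 65}, 2893
(1990).
\bibitem{AL} J.~A. Aronovitz and T.~C. Lubensky, Phys. Rev. Lett. {\bf 60},
2634 (1988).
\bibitem{LR} P. Le Doussal and L. Radzihovsky, Phys. Rev. Lett. {\bf 69}, 1209
(1992).
\bibitem{Pf} C.-E. Pfister, Commun. Math. Phys. {\bf 79}, 181 (1981);
J. Fr\"ohlich and C.-E. Pfister, Commun. Math. Phys. {\bf 81}, 277 (1981).
\bibitem{KW} D.~J. Kleitman and K.~J. Winston, Discrete Math. {\bf 41}, 167
(1982).
\end{thebibliography}

\end{document}
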